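\documentclass[english]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Continuous oblique fields and tug-of-war games]{Uniqueness and tug-of-war games for the normalized $p$-Laplacian with a continuous oblique field}
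\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the comparison principle for the problem
\[
\Delta_p^Nu=0\ \text{ in }\Omega,\qquad
\langle\beta,Du\rangle+\gamma u=\gamma G\ \text{ on }\partial\Omega,
\]
where $1<p<\infty$, $\gamma>0$, $\Omega$ is a bounded Lipschitz domain, and the oblique field $\beta$ is merely continuous. The problem therefore has exactly one viscosity solution. This solution is H\"older continuous with every exponent below one, and for $p\ge2$ it is the uniform limit of tug-of-war game values. In particular, the Robin problem is well posed, and its games converge, in every $C^1$-domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns uniqueness for oblique derivative problems with the normalized $p$-Laplacian
\[
\Delta_p^Nu=\Delta u+(p-2)\frac{\langle D^2uDu,Du\rangle}{|Du|^2},
\]
and its consequences for tug-of-war games. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain and let $d(x)=\dist(x,\partial\Omega)$. For $2\le p<\infty$, put
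\[
\cM_\eps u(x)=\frac\alpha2\Big(\sup_{B_r(x)}u+\inf_{B_r(x)}u\Big)
+(1-\alpha)\fint_{B_\eps(x)\cap\Omega}u\,dy,
\qquad \alpha=\frac{4(p-2)}{4p+n-6},
\]
where $r=\min\{\eps/2,d(x)\}$ and $B_0(x)=\{x\}$. Han \cite{Han} introduced a game whose value satisfies the dynamic programming principle (DPP)
\begin{equation}\label{dppR}
u_\eps=\big(1-(1-\alpha)\gamma s_\eps\big)\cM_\eps u_\eps+(1-\alpha)\gamma s_\eps G .
\end{equation}
The factor $s_\eps$ vanishes for $d\ge\eps$ and is defined in Section \ref{ss:games}. For a general field $\beta$ we use the DPP
\begin{equation}\label{dppO}
u_\eps(x)=\begin{cases}
\cM_\eps u_\eps(x)&\text{if }d(x)\ge\eps,\\
(1-\eps\gamma(x))\,u_\eps(x-\eps\beta(x))+\eps\gamma(x)G(x)&\text{if }d(x)<\eps.
\end{cases}
\end{equation}
Both are discretizations of
\begin{equation}\label{bvp}
\begin{cases}
\Delta_p^Nu=0&\text{in }\Omega,\\
\langle\beta,Du\rangle+\gamma u=\gamma G&\text{on }\partial\Omega.
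\end{cases}
\end{equation}
For \eqref{dppR}, the field $\beta$ is the outward normal $\mathbf n$.

The random walk behind the case $p=2$ of \eqref{dppR} is due to Lewicka and Peres \cite{LP1,LP2}, who proved convergence in $C^{1,1}$-domains. For $p>2$ and the same domains, Han showed that a subsequence of $u_\eps$ converges to a viscosity solution of \eqref{bvp}. The uniqueness of that solution was left open \cite[Remark 5.3]{Han}. We settle this question with no modulus of continuity imposed on the data.

We call a continuous field $\beta:\partial\Omega\to\R^n\setminus\{0\}$ \emph{oblique} if the following holds at each $x_0\in\partial\Omega$. In Cartesian coordinates with $x_0=0$ and $\beta(x_0)=-|\beta(x_0)|e_n$, the domain agrees near $0$ with $\{x_n>\varphi(x')\}$ for some Lipschitz function $\varphi$. In a $C^1$-domain this just means $\langle\beta,\mathbf n\rangle>0$.

\begin{theorem*}
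Let $1<p<\infty$, let $\Omega$ be a bounded Lipschitz domain, and let $\beta$ be continuous and oblique. Let $\gamma,G\in C(\partial\Omega)$ with $\gamma>0$.
\begin{itemize}
\item[(i)] If $u$ is a viscosity subsolution and $v$ is a viscosity supersolution of \eqref{bvp}, then $u\le v$ in $\overline\Omega$.
\item[(ii)] Problem \eqref{bvp} has exactly one viscosity solution $u$. For every $\sigma\in(0,1)$,
\[
\|u\|_{C^{0,\sigma}(\overline\Omega)}\le C(p,\sigma,\Omega,\beta,\gamma)\|G\|_{L^\infty(\partial\Omega)}.
\]
\item[(iii)] If $p\ge2$, the solutions of \eqref{dppO} converge to $u$ uniformly on $\overline\Omega$ as $\eps\to0$. If moreover $\Omega$ is a $C^1$-domain and $\beta=\mathbf n$, so do the solutions of \eqref{dppR}.
\end{itemize}
\end{theorem*}

The difficulty is that solutions need not be Lipschitz continuous, even for $p=2$ and a flat boundary (Remark \ref{notlip}). In the method of doubling variables, one replaces $\beta$ by a smooth field $\tilde\beta$ and makes an error $|\beta-\tilde\beta||Du|$. For a continuous field there is no pointwise bound on this error. We control it in $L^2$ of the boundary instead.

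If (i) fails, Perron's method gives two local solutions $u\le v$ which touch at a boundary point and have different nonzero constant oblique derivatives. In Section \ref{sec:reg} we use a Liouville theorem to show that such solutions are almost affine on all small scales. In Section \ref{sec:int} we prove the main estimate, Proposition \ref{main}, for $w=v-u$. The linear equation for $w$ has coefficients which may degenerate at the boundary, and the Lipschitz constant of $\Omega$ may be large. We handle both by using a positive solution of the same equation as a weight, and by bounding the derivatives of the coefficients and those of $Dw$ in one system of inequalities. A blow-up of $w$ then gives a contradiction in Section \ref{sec:uniq}. Part (iii) is proved in Section \ref{sec:conv}.

We now compare the theorem with earlier work. The comparison principles in \cite{DI,Is,Ba} require $\beta$ to be at least Lipschitz continuous. For uniformly elliptic equations and their degenerate or singular variants, gradient estimates are known when $\beta$ is H\"older continuous; see \cite{Li,LZ,BKK}. Continuous fields in Lipschitz domains were studied for the Laplacian by Calder\'on \cite{Ca} and by Kenig and Pipher \cite{KP1}, who obtained solvability up to finitely many linear conditions on the data. A uniqueness theorem in that setting, for H\"older fields, is due to Verchota \cite{Ve}. We know of no earlier comparison principle for \eqref{bvp} with a merely continuous field.

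Several ideas are borrowed. Treating the difference of two $p$-harmonic functions as a solution of a linear equation with a Carleson condition goes back to Lewis and Nystr\"om \cite{LN}. The repeated integration by parts in Section \ref{sec:int} is modelled on the linear theory of \cite{Da2,KP2,DPR}. We do not treat $p=\infty$, vanishing $\gamma$, or discontinuous $\beta$. In particular, the normal of a general Lipschitz domain is not an admissible field.

\section{Preliminaries}

\subsection{Viscosity solutions and local problems}
For $P\ne0$ let $a(P)=I+(p-2)|P|^{-2}P\otimes P$, so that $\Delta_p^Nu=\Tr(a(Du)D^2u)$. Subscripts $i,j,n$ on scalar functions denote partial derivatives.

\begin{definition}\label{visc}
An upper semicontinuous function $u:\overline\Omega\to\R$ is a subsolution of \eqref{bvp} if, whenever $\psi\in C^2(\R^n)$ and $u-\psi$ has a local maximum at $x$, either $\Tr(a(D\psi)D^2\psi)\ge0$ at $x$, or $x\in\partial\Omega$ and $\langle\beta,D\psi\rangle+\gamma u\le\gamma G$ at $x$. If $D\psi(x)=0$, the first alternative means $\Tr(a(e)D^2\psi(x))\ge0$ for some unit vector $e$. Supersolutions are defined symmetrically, and a solution is both.
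\end{definition}

In the interior, sub- and supersolutions are the $p$-subharmonic and $p$-superharmonic functions \cite{JLM,KMP}, so they obey the comparison principle for the Dirichlet problem \cite{HKM}. Recall also that $p$-harmonic functions satisfy interior $C^{1,\theta}$ estimates and are smooth away from their critical points \cite{Le}.

Fix $L\ge1$. A \emph{graph domain} is a set $U=\{x_n>\varphi(x')\}$, where $\varphi$ is $L$-Lipschitz on $\R^{n-1}$ and $\varphi(0)=0$. We write
\[
Q_r=\{|x'|<r,\ |x_n|<4Lr\},\qquad U_r=U\cap Q_r,\qquad d=\dist(\cdot,\partial U).
\]
Unless stated otherwise, $C,c>0$ and $\theta\in(0,1)$ depend only on $n,p,L$ and may change from line to line. The local problem is
\begin{equation}\label{loc}
\Delta_p^Nu=0\ \text{ in }U_r,\qquad \langle\beta,Du\rangle=g\ \text{ on }\partial U\cap Q_r,
\end{equation}
where $\beta,g$ are continuous and $|\beta+e_n|\le1/(14L)$. It is understood on $\overline U\cap Q_r$ as in Definition \ref{visc}. We call \eqref{loc} the \emph{model problem} if $\beta\equiv-e_n$ and $g$ is constant.

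\subsection{Barriers}
The next two lemmas use standard barriers (cf.\ \cite{Li}).

\begin{lemma}\label{strong}
Let $u$ solve \eqref{loc}.
\begin{itemize}
\item[(a)] If $\psi\in C^2$ and $u-\psi$ has a local maximum at a point of $\partial U\cap Q_r$, then $\langle\beta,D\psi\rangle\le g$ there. The reverse inequality holds at a minimum.
\item[(b)] If $g$ is constant, then $\osc_{U_r}u\ge c|g|r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta^s(x)=s|x/s+e_n|^{-\lambda}$, with $\lambda\ge1$ so large that $\Tr(a(e)D^2\zeta^s)>0$ for all unit vectors $e$. Then $|D\zeta^s|\le C$ in $\overline U$, $\zeta^s(0)=s$, and $\zeta^s\le s/2$ on $\partial B_{3s}$.

For (a), let the point be $0$ and fix $\eta>0$. For small $s$, the function $u-\langle D\psi(0),x\rangle+\eta\zeta^s$ has a local maximum in $\overline U\cap B_{3s}$. The first alternative of Definition \ref{visc} fails there, so the boundary inequality holds. Let $s\to0$ and then $\eta\to0$.

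For (b), we may assume $g>0$. Take $s=r/4$. For small $c$, the function $u-cg\zeta^s$ has no local minimum. Its minimum over $\overline U\cap\overline B_{3s}$ is thus attained on $\partial B_{3s}$, which gives $\osc u\ge cgs/2$.
\end{proof}

\begin{lemma}\label{growth}
Let $u$ be a supersolution of \eqref{loc} with $r=4L$. Let $l$ be affine, with $z=u-l\ge0$ and $|g-\langle\beta,Dl\rangle|\le k$. Put $\Pi=\{|x'|\le3L,\ x_n=8L^2\}$. Then
\[
\min_\Pi z\le C(z(x)+k)\qquad\text{for }x\in\overline U\cap Q_{1/(16L)}.
\]
\end{lemma}

\begin{proof}
On $K=\overline U\cap\{|x'|^2-1\le x_n\le8L^2\}$ consider $b=e^{\lambda(1+x_n-|x'|^2)}-1$. For large $\lambda$ we have $\Tr(a(e)D^2b)>0$ for all unit $e$, and $\langle\beta,Db\rangle\le-1$. Let $t=\min_\Pi z/\max_Kb$. If $t\le k$, we are done. Otherwise $z-tb$ has no local minimum relative to $\overline U$ at a point of $K$. It is nonnegative on the paraboloid and on the top of $K$. Hence $z\ge tb$ in $K$, and $b\ge c$ in $Q_{1/(16L)}$.
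\end{proof}

\begin{corollary}\label{holder}
Let $u$ be bounded on $\overline U\cap Q_2$ and continuous in $U_2$. Suppose that its semicontinuous envelopes $u^*$ and $u_*$ are a subsolution and a supersolution of \eqref{loc}. Then $u$ is continuous on $\overline U\cap Q_2$, and for every affine $l$,
\[
[u-l]_{C^{0,\theta}(U_{3/2})}\le C\big(\osc_{U_2}(u-l)+\sup|g-\langle\beta,Dl\rangle|\big).
\]
\end{corollary}

\begin{proof}
The function $z=u-l$ satisfies the Pucci extremal inequalities in $U_2$, so the interior Harnack and H\"older estimates of \cite{CC} apply. Let $o(r)$ be the oscillation of $z$ on $\overline U\cap(y+Q_r)$, where $y\in\partial U$. Apply Lemma \ref{growth} to $z_*-\inf z$ and to $\sup z-z^*$, use the Harnack inequality on $y+r\Pi$, and add. With $k=\sup|g-\langle\beta,Dl\rangle|$, this gives
\[
o(4Lr)\le C\big(o(4Lr)-o(r/16L)+kr\big).
\]
Iteration and the interior estimate finish the proof.
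\end{proof}

We often use the following consequence. Take locally bounded solutions of \eqref{loc} in graph domains $U^j$, with $\beta^j\to-e_n$ and $g^j\to g\in\R$ locally uniformly. A subsequence converges, locally uniformly up to the boundary and in $C^1_{\rm loc}$ in the interior, to a solution of the model problem in a graph domain.

\subsection{Setting of the stochastic games}\label{ss:games}
Extend $\beta,\gamma,G$ continuously to $\overline\Omega$, keeping $\gamma>0$, and let
\[
s_\eps(x)=-\fint_{B_\eps\cap\{y_n<d(x)\}}y_n\,dy .
\]
Then $0\le s_\eps\le\eps$, $s_\eps=0$ for $d\ge\eps$, and $s_\eps\ge c\eps$ for $d\le\eps/2$.

In the game for \eqref{dppR}, play stops at $x$ with probability $(1-\alpha)\gamma s_\eps$, and the payoff is $G(x)$. If play continues, then with probability $\alpha$ the winner of a fair coin toss picks the next position in $B_r(x)$. With probability $1-\alpha$ that position is uniformly distributed in $B_\eps(x)\cap\Omega$. The game for \eqref{dppO} has the same moves where $d\ge\eps$. Where $d<\eps$, it stops with probability $\eps\gamma$, and otherwise the token goes to $x-\eps\beta(x)$. By obliqueness, this point lies in $\Omega$ when $\eps$ is small.

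\begin{lemma}\label{dpp}
For small $\eps$, each of \eqref{dppR} and \eqref{dppO} has a unique bounded Borel solution, and $\min G\le u_\eps\le\max G$.
\end{lemma}

\begin{proof}
The right-hand side defines a monotone operator $T$ on bounded Borel functions which preserves these bounds. We have $|Tu-Tv|\le\overline T|u-v|$, where $\overline T$ is obtained from $T$ by replacing $\inf$ with $\sup$ and $G$ with $0$. From any point, the uniform moves alone lead to a point with stopping probability at least $c\eps$, in a bounded number of steps and with probability bounded below. Hence $\sup\overline T^N1<1$ for some $N=N(\eps)$, and $T^N$ is a contraction.
\end{proof}

The usual martingale argument identifies $u_\eps$ with the value of the game; see \cite{Han}. We will use only the DPP.

\section{Regularity near the boundary}\label{sec:reg}

The goal of this section is Proposition \ref{flat}. We begin with a Lipschitz estimate for the model problem. It uses the method of Ishii and Lions \cite{IL}, with a test function adapted to the oblique direction as in \cite{DI}, and it separates large and small slopes as in \cite{IS}.

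\begin{lemma}\label{lip}
Let $u$ solve the model problem in $U_2$, and let $P\in\R^n$ satisfy $P_n=-g$. Then
\[
\sup_{U_1}|Du-P|\le C\osc_{U_2}\big(u-\langle P,x\rangle\big).
\]
\end{lemma}

\begin{proof}
Put $z=u-\langle P,x\rangle$ and normalize its oscillation to $1$. By Corollary \ref{holder}, $[z]_{C^{0,\theta}(K)}\le C$ on $K=\overline U\cap\overline Q_{3/2}$. The function
\[
N(\xi)=\big(|\xi'|^6+(\xi_n^2-L^2|\xi'|^2)_+^3\big)^{1/6}
\]
is even and $1$-homogeneous, and it is positive and $C^2$ away from $0$. Moreover,
\begin{equation}\label{sign}
(\partial_nN)(x-y)\le0\qquad\text{for }x\in\partial U,\ y\in\overline U\setminus\{x\}.
\end{equation}
Fix $x_0\in U_1$. Let $\chi=C_1N(\cdot-x_0)^6$, with $\chi\ge2$ outside $Q_{3/2}$. Let $f(s)=s-c_1s^{1+\theta}$, with $f'\ge1/2$ on $N(K-K)$. We claim that, for some $\Lambda\le C$,
\[
\Psi(x,y):=z(x)-z(y)-\Lambda f(N(x-y))-\chi(x)-\chi(y)\le0\quad\text{on }K\times K.
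\]
Taking $y=x_0$ then bounds $|Dz(x_0)|$.

Suppose $\max\Psi>0$, and let $(x,y)$ maximize $\Psi+\iota(x_n+y_n)$. For small $\iota>0$ we have $x,y\in Q_{3/2}$, $t:=|x-y|>0$, and $\chi(x)+\chi(y)+\iota^2\le Ct^\theta$. The test gradients for $u$ at $x$ and $y$ are
\[
P^1=P+\Lambda q+D\chi(x)-\iota e_n,\qquad P^2=P+\Lambda q-D\chi(y)+\iota e_n,
\]
where $q=D(f\circ N)(x-y)$ and $c\le|q|\le C$. Given a large $\Lambda_0$, we choose $\Lambda=\Lambda_0$ if $|P|\ge2C\Lambda_0$, and a large fixed multiple of $\Lambda_0$ otherwise. Then $|P^1|,|P^2|\ge c\Lambda$. Since $|D\chi|^2\le C\chi$, it follows that $|a(P^1)-a(P^2)|^2\le Ct^\theta\Lambda^{-2}$.

By \eqref{sign}, the boundary inequalities fail strictly at $x$ and at $y$ if these points lie on $\partial U$. The theorem on sums \cite[Theorem 3.2]{CIL} therefore gives matrices $X,Y$ with $\Tr(a(P^1)X)\ge0\ge\Tr(a(P^2)Y)$ and
\[
\langle X\xi,\xi\rangle-\langle Y\zeta,\zeta\rangle\le\langle Z(\xi-\zeta),\xi-\zeta\rangle+C(|\xi|^2+|\zeta|^2),
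\]
where $Z=\Lambda D^2(f\circ N)(x-y)$. With $e=(x-y)/t$, we have $|Z|\le C\Lambda/t$ and $\langle Ze,e\rangle\le-c\Lambda t^{\theta-1}$. Write $a(P^k)=\frac12\min\{1,p-1\}e\otimes e+S_k^2$ with $S_k$ positive definite. Use the last inequality for the pair $(e,-e)$ and for the pairs $(S_1e_i,S_2e_i)$. This yields
\[
0\le-c\Lambda t^{\theta-1}+C\Lambda^{-1}t^{\theta-1}+C,
\]
which is false for large $\Lambda_0$.
\end{proof}

\begin{lemma}\label{liou1}
Let $u$ solve the model problem in all of $U$, with $|Du|\le M$. Then $u$ is affine and $u_n=-g$.
\end{lemma}

\begin{proof}
Put $h=-g$. We may assume $h\ge0$. Every such solution satisfies
\begin{equation}\label{between}
\inf_Uu_n\le h\le\sup_Uu_n.
\end{equation}
Indeed, if $\sup u_n<h'<h$, then $u-h'x_n-|x'|^2$ attains its maximum on $\partial U$, contrary to Lemma \ref{strong}(a). The other inequality is symmetric.

Let $\xi\in\R^n$ and $k=\inf_U\partial_\xi u$. Choose points where $\partial_\xi u\to k$, and translate and dilate so that they become $e_n$. In the limit we get a solution $\tilde u$ in a graph domain, with the same $h$ and $M$, such that $\partial_\xi\tilde u$ attains its minimum $k$ at $e_n$. If $k\ne0$, then $\tilde u$ is smooth near $\{\partial_\xi\tilde u=k\}$. The strong minimum principle for the differentiated equation then gives $\partial_\xi\tilde u\equiv k$.

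Take $\xi=\pm e_n$ and apply \eqref{between} to $\tilde u$. We find that $\inf u_n$ and $\sup u_n$ belong to $\{0,h\}$. Thus $u_n\equiv h$, unless $h>0$ and $\inf u_n=0$.

To exclude this case, take $\xi=e_n+\frac h{2M}e$ with $|e|=1$. If $k<0$, then $\tilde u_n\le h/2$, contrary to \eqref{between}. Hence $|Du|\le\frac{2M}hu_n$. The limit $\tilde u$ for $\xi=e_n$ satisfies the same inequality, and $\tilde u_n(e_n)=0$. By \cite[Theorem 2.1]{CM}, the field $F=|D\tilde u|^{p-2}D\tilde u$ lies in $W^{1,2}_{\rm loc}$. So does $f=\tilde u_n^{p-1}=\langle F,e_n\rangle^{p-1}|F|^{2-p}$, which is a Lipschitz function of $F$ on the cone in question. Off the critical set,
\[
\partial_nF=\frac1{p-1}\Big(\frac{|D\tilde u|}{\tilde u_n}\Big)^{p-2}a(D\tilde u)Df .
\]
On the critical set, $\partial_nF$ and $Df$ vanish almost everywhere. Since $\dv\partial_nF=0$, the function $f\ge0$ is a weak solution of a uniformly elliptic equation (cf.\ \cite{LN}). The Harnack inequality gives $f\equiv0$, contrary to \eqref{between}.

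Thus $u-hx_n$ does not depend on $x_n$, and $u$ extends to an entire $p$-harmonic function with bounded gradient. It is affine by the interior $C^{1,\theta}$ estimate.
\end{proof}

\begin{lemma}\label{liou2}
There is $\sigma_0=\sigma_0(n,p,L)>0$ such that the conclusion of Lemma \ref{liou1} holds for all solutions with $|u(x)|=O(|x|^{1+\sigma_0})$ at infinity.
\end{lemma}

\begin{proof}
We first note the following fact. For each $\eta>0$ there is $\vartheta\in(0,1)$ such that every model solution with $|Du|\le1$ in $U_1$ satisfies
\begin{equation}\label{step}
|Du-P|\le\eta\ \text{ in }U_\vartheta\quad\text{for some $P$ with $P_n=-g$}.
\end{equation}
Otherwise, rescale counterexamples for $\vartheta\to0$ to unit size. The constants $g$ stay bounded by Lemma \ref{strong}(b). The limit is affine by Lemma \ref{liou1}, and Lemma \ref{lip} gives a contradiction.

Now let $u$ be nonconstant and put $M(R)=\sup_{U_R}|Du|$. By Lemma \ref{lip}, $M(R)=O(R^{\sigma_0})$. By \eqref{step}, applied at each boundary point, $u_n+g$ vanishes continuously on $\partial U$. Fix $\vartheta$ for $\eta=1/8$ and require $\vartheta^{-\sigma_0}<2$. Then $M(R/\vartheta)\le2M(R)$ for a sequence $R\to\infty$. For these $R$, \eqref{step} gives $M(R)/2\le|Du|\le M(R)$ in $U_R$. The equation $\dv(|Du|^{p-2}a(Du)Du_n)=0$ is therefore uniformly elliptic in $U_R$. The boundary H\"older estimate \cite[Section 8.10]{GT} gives
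\[
|u_n(x)+g|\le C(|x|/R)^\theta M(R).
\]
For $\sigma_0<\theta$ we conclude that $u_n\equiv-g$. We finish as in Lemma \ref{liou1}, taking $\sigma_0$ below the interior exponent as well.
\end{proof}

We return to a continuous field.

\begin{proposition}\label{flat}
Let $\Omega$ and $\beta$ be as in the Main Theorem. Suppose that, near $x_0\in\partial\Omega$, the function $u$ solves $\Delta_p^Nu=0$ with $\langle\beta,Du\rangle=g$ on $\partial\Omega$, where $g\ne0$ is a constant. Then $Du\ne0$ in $\Omega$ near $x_0$, and
\[
\frac{d|D^2u|+|\langle\beta(x_0),Du\rangle-g|}{|Du|}\to0\qquad\text{as }x\to x_0,\ x\in\Omega.
\]
\end{proposition}

\begin{proof}
We may assume that $x_0=0$, $\beta(0)=-e_n$, and $u$ solves \eqref{loc} in $U_{2r_*}$. For $y\in\partial U$ near $0$ and $r\le r_*$, put
\[
\omega(y,r)=r^{-1}\osc_{U\cap(y+Q_r)}u .
\]
This function is continuous, and $\omega\ge c|g|$ by Lemma \ref{strong}(b). For an affine function with slope $P$, the same quantity lies between $|P|/C_1$ and $C_1|P|$. Let $A=2C_1^2$ and $K=A^{1/\sigma_0}$. Call $(y,r)$ \emph{good} if
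\[
\omega(y,s)\le A(s/r)^{\sigma_0}\omega(y,r)\qquad\text{for }r\le s\le r_*.
\]
Along any sequence of good pairs tending to $(0,0)$, the functions
\begin{equation}\label{resc}
\frac{u(y+rx)-u(y)}{r\,\omega(y,r)}
\end{equation}
have a subsequence converging to a nonconstant model solution. By Lemma \ref{liou2} it is affine, with slope $P\neq0$ and $-P_n=\lim g/\omega(y,r)$.

It follows that every good pair close enough to $(0,0)$ satisfies $\omega(y,s)\le A\omega(y,r/K)$ for $r/K\le s\le r$. By the choice of $K$, the pair $(y,r/K)$ is then good too.

Since $r^{-\sigma_0}\omega(0,r)\to\infty$ as $r\to0$, there are arbitrarily small $r_1$ at which this function attains its maximum over $[r_1,r_*]$. By continuity, $(y,r_1)$ is good for all $y$ near $0$. Hence so are all the pairs $(y,K^{-i}r_1)$.

Given $x\to0$, let $y$ be the boundary point below $x$. Choose $r=K^{-i}r_1$ with $r/K<|x-y|\le r$. Along subsequences, \eqref{resc} converges to a nonconstant affine function in $C^1$ near the segment $[e_n/K,e_n]$. By Schauder estimates it converges there in $C^2$. This proves the assertion.
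\end{proof}

\section{An integral estimate for the difference of two solutions}\label{sec:int}

In this section $u$ and $v$ are $p$-harmonic functions without critical points in $U_{2R_0}$, where $R_0$ is a large constant fixed in Lemma \ref{weight}. Let $g_1<g_2$, and put
\[
w=v-u,\qquad \bar g=g_2-g_1,\qquad m=\frac{|D^2u|}{|Du|}+\frac{|D^2v|}{|Dv|}.
\]
We assume that, for a small $\kappa>0$,
\begin{gather}
dm+\frac{|u_n+g_1|}{|Du|}+\frac{|v_n+g_2|}{|Dv|}\le\kappa\quad\text{in }U_{2R_0},\label{H1}\\
|w_n+\bar g|\le\kappa|Dw|+o(|Du|+|Dv|)\quad\text{as }d\to0\text{ in }U_2.\label{H2}
\end{gather}
Integrating $dm\le\kappa$ along vertical lines gives
\begin{equation}\label{power}
|Du|+|Dv|=O(d^{-C\kappa})\quad\text{in }U_2,
\end{equation}
so $Du,Dv\in L^2(U_2)$.

\subsection{The linear equation and a weight}
A smooth function of several nonzero vectors $P,Q,\dots$ is called a \emph{symbol} if all its scaled derivatives $|P|^i|Q|^j\cdots D_P^iD_Q^j\cdots$, including the function itself, are bounded. Let $F(P)=|P|^{p-2}P$ and $\rho=(|P|^2+|Q|^2)^{(p-2)/2}$.

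\begin{lemma}\label{matrix}
There is a symmetric matrix function $\cA(P,Q)$ such that $\cA(Q-P)=F(Q)-F(P)$, $\cA\ge c\rho I$, and $\cA/\rho$ is a symbol.
\end{lemma}

\begin{proof}
Put $\xi=Q-P$, $f=F(Q)-F(P)$ and $R^2=|P|^2+|Q|^2$. For $|\xi|\le R/4$, the matrix $\int_0^1DF(P+s\xi)\,ds$ has these properties. For $|\xi|\ge R/8$, the matrix
\[
\frac{f\otimes f}{\langle f,\xi\rangle}+\rho\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big)
\]
has them, because $\langle f,\xi\rangle\ge c\rho|\xi|^2$ and $f/(\rho R)$ is a symbol. Join the two with a smooth cutoff in $|\xi|^2/R^2$.
\end{proof}

From now on $\cA$ and $\rho$ are evaluated at $(Du,Dv)$, and $A=\cA/\rho$. Then $w$ solves
\begin{equation}\label{lin}
\dv(\cA Df)=0 .
\end{equation}
This equation can be written as $\Tr(AD^2f)+\langle b,Df\rangle=0$, where $A$ is uniformly elliptic and $d|DA|+d|b|\le C\kappa$. Thus the Harnack inequality and $C^{1,\theta}$ estimates hold, with uniform constants, in the balls $B_{d(x)/2}(x)$.

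\begin{lemma}\label{weight}
There are $R_0,C_0$, depending only on $n,p,L$, such that for small $\kappa$ equation \eqref{lin} has a solution $\ell$ which satisfies, in $U_2$,
\[
|D\ell|\le C_0\ell_n,\qquad cd\le\ell/\ell_n\le Cd,\qquad cd^{C}\le\ell\le Cd^\theta .
\]
\end{lemma}

\begin{proof}
By \cite{Mi}, there is a positive $C^2$ function $\zeta$ on $\{x_n\ge-L|x'|\}\setminus\{0\}$, homogeneous of degree $\theta$, with $\Tr(AD^2\zeta)\le-|x|^{\theta-2}$ for all matrices $A$ in our ellipticity class. Let $s(x)=\min_{y\in\partial U}\zeta(x-y)$. Then $s$ is comparable to $d^\theta$, and a minimizing $y$ satisfies $|x-y|\le Cd(x)$. For small $\kappa$, therefore, $s$ is touched from above at each point by a $C^2$ function on which our operator is at most $-cd^{\theta-2}$.

Solve \eqref{lin} in $U_{R_0}\cap\{x_n>\varphi+\tau\}$ with boundary values $(x_n-2LR_0)_+$. As $\tau\downarrow0$ these solutions increase and stay below a multiple of $s$. Their limit is a positive solution which vanishes continuously on $\partial U$. Let $\ell$ be its multiple with $\ell(e_n)=1$.

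For $y\in\partial U$, the function $Cs+4|x-y|^2$ is a barrier in $U\cap B_{1/2}(y)$. It gives the scale-invariant decay
\[
\ell\le C(d/r)^\theta\sup_{U\cap(y+Q_{2r})}\ell\quad\text{in }U\cap(y+Q_r).
\]
The chain argument of \cite[Theorem 1.1]{CFMS} uses only this decay and the interior Harnack inequality. It bounds the supremum on the right by $C\ell(y+re_n)$ whenever $y+Q_{Cr}\subset Q_{R_0}$. Together with Harnack chains and the gradient estimate, this gives $cd^C\le\ell\le Cd^\theta$ and $d|D\ell|\le C\ell$ in $U_2$.

It remains to show $d\ell_n\ge c\ell$. If this fails for sequences $\kappa\to0$, $R_0\to\infty$, $c\to0$, translate and dilate the offending points to $e_n$, and normalize the value there to $1$. The limit is a positive solution of a constant coefficient equation in a whole graph domain. It vanishes continuously on the boundary, and its $x_n$-derivative at $e_n$ is at most $0$. But a positive harmonic function which vanishes on a Lipschitz graph has a strictly positive derivative in the graph direction near the graph \cite[Section 11.2]{CS}. By scaling, this holds throughout a graph domain. After a linear change of variables we have a contradiction.
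\end{proof}

For small $t>0$, the level set $\Sigma_t=\{\ell=t\}\cap Q_2$ is a $C_0$-Lipschitz graph over $\{|x'|<2\}$.

\subsection{The main estimate}

\begin{proposition}\label{main}
Assume \eqref{H1} and \eqref{H2} with $\kappa\le\kappa_0(n,p,L)$. Let $h^2=|Dw|^2+\bar g^2$, and put
\[
\cE=\int_{U_2}h^2,\qquad \cE_t=\int_{U_2}\min\{1,t/\ell\}\,h^2 .
\]
Then, for small $s,t>0$,
\begin{gather}
\int_{U_1\cap\{d<s\}}h^2\le C\sqrt s\,\cE,\label{nocon}\\
\int_{\Sigma_t\cap Q_1}(w_n+\bar g)^2\,dx'\le C\sqrt\kappa\,\cE+C\sqrt{\cE\cE_t}.\label{trace}
\end{gather}
\end{proposition}

\begin{proof}
Fix $\lambda>0$ and let $H=(Dw,\bar g,\lambda Du,\lambda Dv)$. We prove both estimates with $h=|H|$ and with constants independent of $\lambda$. Letting $\lambda\to0$ then gives the statement. By \eqref{H2}, for all small $\tau>0$,
\begin{equation}\label{onSigma}
|w_n+\bar g|\le2\kappa h\quad\text{on }\Sigma_\tau .
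\end{equation}
Fix such a $\tau$, and a cutoff $\eta\in C_c^\infty(Q_2)$ with $0\le\eta\le1$ and $\eta=1$ on $Q_1$. Unmarked integrals are taken over $U_2\cap\{\ell>\tau\}$. Put
\[
\delta=\frac{\ell-\tau}{\ell_n},\qquad \nu=\frac{D\ell}{\ell_n},\qquad
\mu=\frac{|D^2\ell|}{|D\ell|},\qquad M=|D^2w|+(m+\mu)h .
\]
Note that $\delta\le Cd$, $\delta m\le C\kappa$ and $|DH|\le CM$. We estimate the finite quantities
\[
\cK=\int\delta\eta^2m^2h^2,\qquad \cS=\int\delta\eta^2M^2,\qquad
\cB=\int_{\Sigma_\tau}\eta^2h^2\,dx',\qquad \cT=\cS+\cB+\cE .
\]

The letters $l$ and $q$ stand for linear and quadratic forms in $H$ whose coefficients are symbols, evaluated at $(Du,Dv,D\ell)$. The last argument ranges over the cone $|\xi|\le C_0\xi_n$. Thus
\[
|l|\le Ch,\qquad|Dl|\le CM,\qquad|q|\le Ch^2,\qquad|Dq|\le ChM.
\]
An \emph{error term} is a sum of boundedly many expressions $qu_{ij}/|Du|$ and $qv_{ij}/|Dv|$.

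\emph{Step 1: error terms.}
Let $\partial_i^T=\partial_i-\nu_i\partial_n$. For $\tau<t\le\infty$, put $\chi=\min\{\ell,t\}-\tau$. Let $f,W$ be smooth, with $W$ vanishing outside the support of $\eta$. Since $\chi=0$ on $\Sigma_\tau$, integration by parts gives
\[
\int W(f_i\chi_n-f_n\chi_i)=\int\chi(W_if_n-W_nf_i).
\]
Replacing $W$ by $W/\ell_n$, we obtain
\begin{equation}\label{jac}
\Big|\int_{\{\tau<\ell<t\}}W\,\partial_i^Tf\Big|\le C\int\delta\,(|DW|+\mu|W|)\,|Df| .
\end{equation}
Next, every smooth $f$ satisfies
\begin{equation}\label{hess}
f_{ij}=\partial_i^Tf_j+\nu_i\partial_j^Tf_n+\nu_i\nu_jf_{nn}.
\end{equation}
For $f=u,v,\ell,w$, insert this into the equation for $f$ and solve for $f_{nn}$. For $f=u,v$, each $f_{ij}$ becomes a combination of the tangential derivatives of $Df$, with symbols as coefficients. For $f=\ell,w$ there are additional terms: a symbol times a component of $Df$ times $\partial_i^Tu_j/|Du|$ or $\partial_i^Tv_j/|Dv|$.

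In particular, \eqref{jac} applies to every error term $e$ and gives
\begin{equation}\label{err}
\Big|\int_{\{\tau<\ell<t\}}\eta^2e\Big|\le C\int\delta\,\eta mh\,(\eta M+h)\le C\sqrt{\cK\cT}.
\end{equation}

\emph{Step 2: $\cK\le C\kappa\cT$.}
Let $\phi=u_n+g_1$ and $\psi=\eta h/|Du|$. Then $|\phi|\le\kappa|Du|$, $|D\phi|\le m|Du|$, and
\begin{equation}\label{eqphi}
\dv\big(|Du|^{p-2}a(Du)D\phi\big)=0 .
\end{equation}
Test this equation with $\phi(\ell-\tau)\psi^2|Du|^{2-p}/\ell_n$. With $V=\psi^2a(Du)\nu$, we get
\[
c\int\delta\psi^2|D\phi|^2\le-\int\phi\langle D\phi,V\rangle+C\kappa\cT
\le\frac12\int\phi^2\dv V+C\kappa\cT .
\]
The boundary term in the last step is at most $C\kappa^2\cB$.

By Step 1, $|Du|^2\dv V$ is a sum of a term $O(\eta h^2)$, terms $\eta^2q\,\partial_i^Tf_j/|Df|$ with $f=u,v,\ell$, and terms $\eta^2l\,\partial_i^Tw_j$. Here we use that $\lambda|Du|$ and $\lambda|Dv|$ are linear forms in $H$. The factor $\Theta=\phi^2/|Du|^2$ satisfies $\Theta\le\kappa^2$ and $|D\Theta|\le C\kappa m$. Hence \eqref{jac} bounds $|\int\phi^2\dv V|$ by $C\kappa\cE+C\kappa\int\delta(\eta^2M^2+\eta hM)$. We conclude that
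\begin{equation}\label{first}
\int\delta\psi^2|D\phi|^2\le C\kappa\cT .
\end{equation}

Now differentiate \eqref{eqphi} in $x_j$, test with $\phi_j\delta^3\psi^2|Du|^{2-p}$, and sum over $j$. Since $|D\delta|\le C(1+\delta\mu)$, the resulting Caccioppoli inequality reads
\[
\int\delta^3\psi^2|D^2\phi|^2\le C\int\delta\psi^2|D\phi|^2+C\int\delta^3(\eta^2M^2+h^2)m^2\le C\kappa\cT .
\]
We used \eqref{first} and $\delta m\le C\kappa$.

Finally, let $\cK_u=\int\delta\psi^2|D^2u|^2$. Write $\delta=\frac12\ell_n^{-2}\partial_n(\ell-\tau)^2$ and integrate by parts in $x_n$. As $\partial_nD^2u=D^2\phi$,
\[
\cK_u\le C\int\delta^2\psi^2|D^2u||D^2\phi|+C\int\delta^2m^2\eta h(\eta M+h)
\le C\sqrt{\kappa\cK_u\cT}+C\kappa\cT .
\]
Thus $\cK_u\le C\kappa\cT$. The same argument applies to $v$, and Step 2 follows. By \eqref{err}, every error term now contributes at most $C\sqrt\kappa\,\cT$.

\emph{Step 3: $\cB\le C\sqrt\kappa\,\cT+C\cE$.}
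Consider the Rellich field
\[
X=\langle ADw,Dw\rangle e_n-2w_nADw+C_1(h^2-|Dw|^2)e_n .
\]
By \eqref{lin} and the symmetry of $A$,
\[
\dv X=\langle(\partial_nA)Dw,Dw\rangle+2w_n\langle ADw,D\log\rho\rangle
+C_1\lambda^2\partial_n(|Du|^2+|Dv|^2).
\]
This is an error term. On $\Sigma_\tau$ we have $w_n^2\le2\bar g^2+8\kappa^2h^2$ by \eqref{onSigma}. So $\langle X,\nu\rangle\ge ch^2$ there, if $C_1$ is large and $\kappa$ is small. The divergence theorem for $\eta^2X$ gives the claim.

\emph{Step 4: a convexity inequality.}
Each component $y$ of $Y=(D\ell,H)$ satisfies $\dv(\cA Dy+R^y)=0$. For $y=f_j$ with $f=\ell,w$, we take $R^y=(\partial_j\cA)Df$. For the remaining components, we take $R^y=-\cA Dy$. Thus $|R^y|\le C\rho m\ell_n$ for the components of $D\ell$, and $|R^y|\le C\rho mh$ for those of $H$.

Let $\Phi(\xi,H)$ be a quadratic form in $H$ whose coefficients are smooth and homogeneous of degree $-1$ in $\xi$. Evaluate it at $Y$, and put
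\[
R=\sum_y\Phi_yR^y,\qquad J=\cA D(\Phi(Y))+R,\qquad
\cQ=\sum_{y,y'}\Phi_{yy'}\langle ADy,Dy'\rangle .
\]
Then $\langle R,D\ell\rangle/\rho$ is an error term, $|J|\le C\rho hM/\ell_n$, and
\[
\dv J=\rho\cQ+\sum_y\langle D(\Phi_y(Y)),R^y\rangle=\rho\cQ+O(\rho mhM/\ell_n).
\]
Multiply by $\chi\eta^2/\rho$ and integrate. Since $\chi/\ell_n\le\delta\min\{1,t/\ell\}$, we obtain
\[
\int\chi\eta^2\cQ\le-\int_{\{\tau<\ell<t\}}\frac{\eta^2}\rho\langle D(\Phi(Y)),\cA D\ell\rangle
+C\sqrt\kappa\,\cT+C\sqrt{\cT\cE_t}.
\]
Integrate the first term on the right by parts, using $\dv(\cA D\ell)=0$. The derivative of $1/\rho$ produces an error term, and that of $\eta^2$ produces $O(\cE_t)$. Therefore
\begin{equation}\label{ito}
\int\chi\eta^2\cQ+I(t)\le I(\tau)+C\sqrt\kappa\,\cT+C\sqrt{\cT\cE_t},
\end{equation}
where $I(t)=\int_{\Sigma_t}\eta^2\ell_n\Phi\,\langle A\nu,\nu\rangle\,dx'$. For $t=\infty$ we read $I(t)=0$ and $\cE_t=\cE$.

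\emph{Step 5: conclusion.}
First take $\Phi=|H|^2/\varpi(\xi)$, where $\varpi=2C_0\xi_n-|\xi|$. Its second derivative in a direction $(\dot\xi,\dot H)$ is
\[
\frac2\varpi\Big|\dot H-\frac{\langle D\varpi,\dot\xi\rangle}{\varpi}H\Big|^2
+\frac{|H|^2}{\varpi^2}\,\frac{|\dot\xi^\perp|^2}{|\xi|},
\]
where $\dot\xi^\perp$ is the part of $\dot\xi$ orthogonal to $\xi$. The second term controls the tangential derivatives of $D\ell$. By \eqref{hess} and the equation for $\ell$, this gives $\mu^2h^2\le C\ell_n\cQ+Cm^2h^2$. The first term then controls $DH$, and so
\[
M^2\le C\ell_n\cQ+Cm^2h^2 .
\]
Now \eqref{ito} with $t=\infty$ gives $\cS\le C\cB+C\sqrt\kappa\,\cT+C\sqrt{\cT\cE}$. With Step 3, we arrive at $\cT\le C\sqrt\kappa\,\cT+C\sqrt{\cT\cE}$. For small $\kappa$ this means
\[
\cT\le C\cE .
\]

Next take the convex function $\Phi=(w_n+\bar g)^2/\xi_n$. Then $\cQ\ge0$, and $I(\tau)\le C\kappa^2\cB$ by \eqref{onSigma}. So \eqref{ito} gives \eqref{trace}.

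Finally, let $\tau\to0$ in $\cS\le C\cE$ to get $\int_{U_2}d\,|D(\eta H)|^2\le C\cE$. On each vertical line, the Cauchy--Schwarz inequality gives
\[
|\eta H|^2(x',\varphi(x')+r)\le\log(C/r)\int_0^\infty r'\,|\partial_n(\eta H)|^2(x',\varphi(x')+r')\,dr' .
\]
Integration over $x'$ and $0<r<Cs$ proves \eqref{nocon}.
\end{proof}

\section{The existence and uniqueness of viscosity solutions}\label{sec:uniq}

Let $\Omega$ and $\beta$ be as in the Main Theorem. We first show that solutions with different oblique derivatives cannot touch.

\begin{theorem}\label{touch}
Let $g_1<g_2$ be nonzero constants. Suppose that, near $x_0\in\partial\Omega$, the functions $u\le v$ solve $\Delta_p^Nu=\Delta_p^Nv=0$ with $\langle\beta,Du\rangle=g_1$ and $\langle\beta,Dv\rangle=g_2$ on $\partial\Omega$. Then $u(x_0)<v(x_0)$.
\end{theorem}

\begin{proof}
Assume that $x_0=0$, $\beta(0)=-e_n$, and that $w=v-u$ vanishes at $0$. By Proposition \ref{flat} at $0$, the left side of \eqref{H1} tends to $0$ as $x\to0$. By the same proposition at the other boundary points $y$,
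\[
|w_n+\bar g|\le|\beta(y)+e_n||Dw|+o(|Du|+|Dv|)\quad\text{as }x\to y .
\]
Hence the dilations of $u,v$ from a scale $r$ satisfy \eqref{H1} and \eqref{H2}, with $\kappa\to0$ as $r\to0$.

\emph{Step 1: the choice of scales.}
Let $N(r)^2=\bar g^2+\fint_{U_r}|Dw|^2$ for $0<r\le r_*$. Then $N\ge\bar g$, and \eqref{power} shows that $N(r)=O(r^{-\sigma})$ for every $\sigma>0$. Fix a small $\sigma$. Let $r_j$ maximize $\log N(r)-\sigma|j+\log r|$; this is the classical choice of P\'olya peaks. Then $r_j\to0$ and
\begin{equation}\label{peak}
N(Rr_j)\le\max\{R,1/R\}^\sigma N(r_j)\qquad\text{for }0<R\le r_*/r_j .
\end{equation}
Put $w^j(x)=w(r_jx)/(r_jN(r_j))$ and $\bar g_j=\bar g/N(r_j)$. By \eqref{peak} and interior estimates, $|Dw^j(se_n)|\le Cs^{-\sigma}$ for $0<s\le1$. Since $w^j(0)=0$, we have
\begin{equation}\label{axis}
0\le w^j(se_n)\le Cs^{1-\sigma}.
\end{equation}
Along a subsequence, $\bar g_j\to\bar g_\infty\ge0$, the domains converge to a graph domain $U^\infty$, and $w^j\to w^\infty\ge0$ in $C^1_{\rm loc}(U^\infty)$. The limit solves a constant coefficient equation $\Tr(A_\infty D^2w^\infty)=0$. By \eqref{nocon}, no energy concentrates at the boundary, so
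\begin{equation}\label{norm}
\bar g_\infty^2+\fint_{U^\infty_1}|Dw^\infty|^2=1 .
\end{equation}

\emph{Step 2: the boundary condition in the limit.}
We claim that $w^\infty_n\equiv-\bar g_\infty$. Fix $R\ge1$, and put
\[
\phi(x)=R^{-\sigma}\big(w_n^\infty(Rx)+\bar g_\infty\big)\quad\text{on }U=R^{-1}U^\infty.
\]
By \eqref{peak}, $\int_{U_1}\phi^2\le C$. Apply Proposition \ref{main} at the scale $Rr_j$. Estimate \eqref{nocon} at the scale $2Rr_j$, together with $\ell\ge cd^C$, shows that the normalized quantity $\cE_t$ tends to $0$ as $t\to0$, uniformly in $j$. Let $j\to\infty$ in \eqref{trace}. For a sequence $t\to0$ we obtain $C_0$-Lipschitz graphs $\Sigma_t\subset U$, converging uniformly to $\partial U$, with
\[
\int_{\Sigma_t\cap Q_1}\phi^2\,dx'\to0 .
\]
Choose $r\in(1/2,1)$ with $\int_{U\cap\partial Q_r}\phi^2\le C$. In the part of $Q_r$ above $\Sigma_t$ we have $|\phi|\le\phi'+\phi''$. Here $\phi'$ and $\phi''$ solve the constant coefficient equation, and their boundary values are the restrictions of $|\phi|$ to $\Sigma_t$ and to $\partial Q_r$, respectively.

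By Dahlberg's theorem \cite{Da1}, the Poisson kernel of a Lipschitz domain is in $L^2$ of surface measure, with a bound depending only on the Lipschitz character and the distance from the pole to the boundary. Thus $\phi'\to0$ pointwise, and $\phi''(e_n/4)\le C$. The function $\phi''$ is nonnegative and vanishes on $\Sigma_t$. So $\phi''\le C\dist(\cdot,\Sigma_t)^\theta$ in $Q_{1/4}$, by \cite{CFMS}. Letting $t\to0$ and scaling back, we find
\[
|w^\infty_n(x)+\bar g_\infty|\le CR^\sigma(|x|/R)^\theta\quad\text{in }U^\infty_{R/4}.
\]
We choose $\sigma<\theta$ and let $R\to\infty$ to get the claim.

By \eqref{axis}, we now have $0\le w^\infty(se_n)=-\bar g_\infty s$. Hence $\bar g_\infty=0$, and $w^\infty\equiv0$ by the strong minimum principle. This contradicts \eqref{norm}.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part (i)]
Suppose that $\max(u-v)>0$. By the interior comparison principle, the maximum is attained at a boundary point. We may take this point to be $0$, with $\beta(0)=-e_n$. Choose nonzero constants $g_1,g_2$ with
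\[
\gamma(0)(G(0)-u(0))<g_1<g_2<\gamma(0)(G(0)-v(0)).
\]
Let $l=s-2(|g_1|+|g_2|)x_n$, and put
\[
\underline u=\max\{u-u(0),-l\},\qquad \overline v=\min\{v-v(0),l\}.
\]
Choose first $s>0$ and then $r>0$ small. Then $\underline u$ is a subsolution and $\overline v$ is a supersolution of \eqref{loc}, both for $g=g_1$ and for $g=g_2$. By semicontinuity, $\underline u\le\overline v$ on $\overline U\cap Q_r$. Both functions are bounded and vanish at $0$.

We insert a continuous solution between them. Let $z$ be the supremum of all subsolutions for $g=g_1$ which lie between $\underline u$ and $\overline v$. This family is closed under maxima and under $p$-harmonic replacement in interior balls. Hence $z$ is $p$-harmonic in $U_r$ \cite[Chapter 9]{HKM}. Also, $z^*$ is a subsolution \cite[Lemma 4.2]{CIL}.

We check that $z^*(y)\le\overline v(y)$ for $y\in\partial U\cap Q_r$. Apply Lemma \ref{growth} at $y$, on a scale $t\to0$, to $\sup z^*-z^*$. With the Harnack inequality, it shows that $z\to z^*(y)$ uniformly on $y+t\Pi$. Applied to $\overline v-\inf\overline v$, it shows that $\min_{y+t\Pi}\overline v\to\overline v(y)$. Since $z\le\overline v$, the inequality follows.

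Thus $z=z^*$ belongs to the family. Where $z_*=\overline v$, every test function for $z_*$ from below is one for $\overline v$. Where $z_*<\overline v$, the bump construction \cite[Lemma 4.4]{CIL} applies. So $z_*$ is a supersolution, and $z$ is a continuous solution by Corollary \ref{holder}.

Repeat the construction with $g=g_2$ between $z$ and $\overline v$. This gives a continuous solution $\tilde z$ with $\underline u\le z\le\tilde z\le\overline v$. Then $z(0)=\tilde z(0)$, contrary to Theorem \ref{touch}.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part (ii)]
The constants $\min G$ and $\max G$ are a subsolution and a supersolution. By (i) and Perron's method \cite{CIL}, there is a unique solution $u$, and it lies between them. Near a boundary point, $u$ solves \eqref{loc} with $g$ a constant multiple of $\gamma(G-u)$.

Fix $\sigma<1$. By Lemma \ref{lip}, there is $\vartheta\in(0,1/2)$ such that model solutions with $g=0$ and $\osc_{U_2}u\le1$ satisfy $\osc_{U_{2\vartheta}}u\le\vartheta^\sigma/2$. By compactness, the bound $\vartheta^\sigma$ holds for solutions of \eqref{loc} if $|\beta+e_n|+|g|$ is small enough. This smallness holds after an initial dilation and normalization. It is preserved by the rescaling $u(\vartheta x)/\vartheta^\sigma$. Iterating, and covering $\partial\Omega$ by finitely many neighborhoods, we get
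\[
\osc_{\Omega\cap B_r(y)}u\le Cr^\sigma\|G\|_{L^\infty(\partial\Omega)}\qquad\text{for all }y\in\partial\Omega,
\]
where $C$ now depends on $p,\sigma,\Omega,\beta,\gamma$. The interior gradient estimate completes the proof.
\end{proof}

\begin{remark}\label{notlip}
The exponent $\sigma=1$ cannot be reached. Let $n=p=2$, and let $\Omega$ be a smooth bounded subdomain of the upper half-plane which agrees with it near $0$. With $\zeta=x_1+ix_2$, the function $u=\operatorname{Re}(\zeta-\zeta\log\zeta)$ has gradient $(\log(1/|\zeta|),\arg\zeta)$. Near $0$, the field $\beta=(\arg\zeta/\log(1/|\zeta|),-1)$ is continuous and satisfies $\langle\beta,Du\rangle=0$. Extend it to an oblique field, and set $\gamma=1$ and $G=u+\langle\beta,Du\rangle$. No test function touches $u$ at $0$. So $u$ is the viscosity solution, and it is not Lipschitz continuous.
\end{remark}

\section{Convergence of the value functions as $\eps\to0$}\label{sec:conv}

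We use the half-relaxed limits of Barles and Souganidis \cite{BS}. In a $C^1$-domain, the consistency error of \eqref{dppR} is $o(\eps)$, but it need not be $o(s_\eps)$. One extra step of the random walk removes this problem.

\begin{proof}[Proof of the Main Theorem, part (iii)]
By Lemma \ref{dpp}, the upper and lower half-relaxed limits $\overline u\ge\underline u$ of $u_\eps$ are finite. We show that $\overline u$ is a subsolution. By symmetry, $\underline u$ is then a supersolution. Part (i) gives $\overline u=\underline u=u$, which is uniform convergence.

Let $\overline u-\psi$ have a strict local maximum, equal to $0$, at $x_0$. Along a sequence $\eps\to0$ there are numbers $c_\eps\to0$ and points $x_\eps\to x_0$ such that
\[
e_\eps:=\psi+c_\eps-u_\eps\ge0\ \text{ near }x_0,\qquad e_\eps(x_\eps)\le\eps^3 .
\]

Suppose first that $d(x_\eps)\ge\eps$ along a subsequence. Then $\psi\le\cM_\eps\psi+\eps^3$ at $x_\eps$. Let $x_\eps+\eps\xi_\eps/2$ maximize $\psi$ on $\overline B_{\eps/2}(x_\eps)$, and bound the infimum by the value at the opposite point. Taylor expansion and the choice of $\alpha$ give
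\[
\Delta\psi(x_0)+(p-2)\langle D^2\psi(x_0)\xi,\xi\rangle\ge0
\]
for a limit point $\xi$ of $\xi_\eps$. If $D\psi(x_0)\ne0$, then $\xi=D\psi/|D\psi|$. Otherwise the largest eigenvalue of $D^2\psi(x_0)$ is nonnegative, and we may replace $\xi$ by a corresponding unit eigenvector. In both cases the first alternative of Definition \ref{visc} holds.

Now suppose that $d(x_\eps)<\eps$, so that $x_0\in\partial\Omega$. Assume for contradiction that
\[
\Lambda:=\big(\langle\beta,D\psi\rangle+\gamma(\psi-G)\big)(x_0)>0 .
\]
For \eqref{dppO}, the DPP at $x_\eps$ gives $e_\eps(x_\eps)\ge\eps\Lambda+o(\eps)$, which is impossible.

For \eqref{dppR}, the $C^1$-regularity of $\partial\Omega$ gives
\[
\fint_{B_\eps(x)\cap\Omega}(y-x)\,dy=-s_\eps(x)\mathbf n(x_0)+o(\eps)
\]
uniformly for $x\in\overline\Omega\cap B_\eps(x_\eps)$. At all these points, the DPP therefore implies
\begin{equation}\label{last}
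e_\eps(x)\ge(1-\alpha)\Lambda s_\eps(x)+\frac{1-\alpha}2\fint_{B_\eps(x)\cap\Omega}e_\eps\,dy+o(\eps).
\end{equation}
Taking $x=x_\eps$, we see that the mean of $e_\eps$ over $B_\eps(x_\eps)\cap\Omega$ is $o(\eps)$. A fixed fraction of this set lies in $\{d\le\eps/2\}$. So there is a point $x$ in it with $e_\eps(x)=o(\eps)$ and $s_\eps(x)\ge c\eps$. This contradicts \eqref{last}.
\end{proof}

\end{document}
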